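\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\tr{\mathrm{tr}}
\def\Fr{\mathrm{Fr}}
\def\I{\mathrm{Id}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\spp{\mathfrak{sp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Odd order and hyperelliptic jacobians]{Permutations of odd order and hyperelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $K$ be a field of characteristic $\ne 2$, finitely generated over its prime field. Let $f(x)\in K[x]$ be separable of degree $n\ge 5$, and let $J(C_f)$ be the jacobian of the curve
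$$C_f:y^2=f(x)$$
of genus $g=\lfloor (n-1)/2\rfloor$. We say that $J(C_f)$ has {\sl big monodromy} if all its $\ell$-adic Galois images are open in the groups of symplectic similitudes. For this, the ring $\End(J(C_f))$ of geometric endomorphisms must be $\Z$. Zarhin \cite{Z02} proved big monodromy when $\Gal(f)$ is $\mathbf S_n$, $\mathbf A_n$ or one of a few other doubly transitive groups. His result holds in characteristic $0$ and, for $n\ge 9$, over global fields.

We show that once $\End(J(C_f))=\Z$, very little of the Galois group is needed. {\sl A single cycle of odd prime length $p$ in $\Gal(f)$ implies big monodromy, unless $p=2g-1$ is a Mersenne prime.} The exception does occur for $p=7$. This is an analogue of Jordan's theorem on primitive groups containing a $p$-cycle, with $\End=\Z$ in the role of primitivity. We also treat abelian groups with one nontrivial orbit, and pairs of permutations with disjoint supports. These criteria cover all the Galois groups in \cite{Z02}. They also cover the cyclic group generated by almost any element of $\mathbf S_n$.

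Over number fields, $\End=\Z$ alone suffices unless $2g=d^m$ or $2g=\binom{2m}{m}$ with odd $m\ge 3$. This is a theorem of Pink \cite{Pink}, which extends one of Serre. So in characteristic $0$ our results concern these exceptional dimensions. Pink's theorem does not apply in positive characteristic. Other known criteria require a place with reduction of toric dimension one \cite{Hall,AGP}, or a factor of $f$ of degree $\ge n-2$ with symmetric or alternating Galois group \cite{Z10,Z16}. For $\Gal(f)=\mathbf S_n$, Yelton \cite{Yelton} bounded the level of the $2$-adic image.

Following \cite{Z02}, we work with $\ell=2$ and then use the independence of the rank on $\ell$. In place of lower bounds for representations of large simple groups, we lift a small group of odd order to the $2$-adic image and compare its eigenvalues with the weights of the monodromy group. Recognizing a group by one element of its normalizer is a familiar method \cite[Ch.~1]{Katz}, and the case of a $3$-cycle is close to known results on elements with a large eigenspace \cite{GS}. For elements of a simple algebraic group, spectra with only one multiple eigenvalue were studied by Testerman and Zalesski \cite{TZ}; Step 3 in the proof of Theorem \ref{one} overlaps with their work.

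One would most like to know that $\End=\Z$ implies big monodromy for every irreducible $f$. This is false for $n=9$ (Remark \ref{example}). We prove it for prime $n$ and for several other classes. We do not settle it in general for $g\ne 4$.

\section{Jacobians and $\ell$-adic Lie algebras}
Let $X$ be a polarized abelian variety over $K$ and $\ell\ne\mathrm{char}(K)$ a prime. The polarization defines a symplectic form on the Tate module $V_\ell(X)$. We write $G_{\ell,X}$ for the image of the absolute Galois group in $\mathrm{Aut}(V_\ell(X))$, and $\g_{\ell,X}$ for its Lie algebra. Big monodromy means that
$$\g_{\ell,X}=\Q_\ell\I\oplus\spp(V_\ell(X))\quad\text{for all }\ell\ne\mathrm{char}(K).$$
We view $\Gal(f)$ as a group of permutations of the roots. The {\sl support} of a permutation is the set of roots that it moves. A {\sl cycle} is a permutation with exactly one nontrivial orbit.

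\begin{thm}\label{main}
Suppose that $\End(J(C_f))=\Z$ and that $\Gal(f)$ contains one of the following:
\begin{enumerate}
\item[(i)] an abelian subgroup of odd order with exactly one nontrivial orbit, of length $c\le 2g-3$;
\item[(ii)] two nontrivial permutations of odd order whose supports are disjoint and have cardinalities $a,b$ with $\gcd(a,b,2g)=1$.
\end{enumerate}
Then $J(C_f)$ has big monodromy.
\end{thm}

Part (i) covers all cycles of odd length except those of length $2g\pm1$.

\begin{thm}\label{long}
Suppose that $\End(J(C_f))=\Z$ and that $\Gal(f)$ contains a cycle of length $c=2g\pm1$. Then $J(C_f)$ has big monodromy, unless $2g=d^m$ with integers $d$ and odd $m\ge3$, or $(g,c)$ is one of $(2,3)$, $(7,15)$, $(10,21)$.
\end{thm}

\begin{cor}\label{prime}
Suppose that $\Gal(f)$ contains a cycle of odd prime length $p$. If $p=2g-1$, assume that $g$ is not a power of $2$. Then $J(C_f)$ has big monodromy if and only if $\End(J(C_f))=\Z$.
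\end{cor}

\begin{cor}\label{cases}
If $\End(J(C_f))=\Z$, then $J(C_f)$ has big monodromy in each of the following cases.
\begin{enumerate}
\item[(i)] $f$ is irreducible of prime degree.
\item[(ii)] The roots are partitioned into $r\ge2$ sets of odd cardinalities $>1$, and $\Gal(f)\supset G_1\times\dots\times G_r$, where $G_i$ is any transitive group on the $i$th set, acting trivially on the others.
\item[(iii)] $\Gal(f)$ meets a certain conjugation-invariant set $\Sigma_n\subset\mathbf S_n$, which depends only on $n$ and satisfies $\#\Sigma_n/n!\to1$.
\end{enumerate}
\end{cor}

Case (ii) includes every wreath product $G_1\wr G_2$ of transitive groups of degrees $>1$ in which $G_1$ has odd degree.

\begin{rem}
Our hypotheses follow from those of \cite[Theorems 2.5 and 2.6]{Z02}, under which $\End=\Z$ is known. Indeed, $\mathbf A_n$ contains a $5$-cycle, and $\mathrm M_{11}$ and $\mathrm M_{12}$ contain an $11$-cycle. For $\mathrm{PSL}_m(\F_q)$ acting on $\mathbf P^{m-1}(\F_q)$, with $q$ odd and $m\ge3$, the transvections fixing a given hyperplane pointwise satisfy Theorem \ref{main}(i) with $c=q^{m-1}$.
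\end{rem}

These statements are proved in Section \ref{proofs}.

\section{Group theory}
In this section and the next, $V$ is a symplectic space of dimension $2g\ge4$ over $\bar\Q_2$, and $H\subset\Sp(V)$ is a connected semisimple group acting irreducibly. Further, $A\subset\Sp(V)$ is a finite abelian group of odd order that normalizes $H$. Its character group $\hat A$ is written additively. We use freely the standard facts on roots and weights in \cite{Bourbaki}.

\begin{defn}
We say that $A$ is {\sl of the first kind} if $A\ne1$ and each nonzero character of $A$ occurs in $V$ exactly once. We then put
$$c=\#A,\qquad z=\dim V^A=2g+1-c.$$
Thus $z$ is even, and $\tr(x)=z-1$ for all $x\ne1$ in $A$.

We say that $A$ is {\sl of the second kind} if $A=\langle u\rangle\times\langle v\rangle$ with $u,v\ne1$, and
\begin{itemize}
\item $(u-1)(v-1)=0$;
\item $a=2g-\tr(u)$ and $b=2g-\tr(v)$ are integers with $a+b\le 2g+2$ and $\gcd(a,b,2g)=1$;
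\item $V^A\ne0$ or $g=2$.
\end{itemize}
\end{defn}

Write $V=W_1\otimes\dots\otimes W_m$ according to the almost simple factors of $H$. The group $A$ permutes these factors.

\begin{lem}\label{tensor}
\begin{enumerate}
\item[(i)] Let $V=V'\otimes V''$ come from a partition of the factors into two $A$-stable sets. Then $A$ has unique actions on $V'$ and $V''$ that preserve their $H$-invariant bilinear forms and induce the given action on $V$.
\item[(ii)] Suppose that $A$ is transitive on the factors, with stabilizer $B$. Then $m$ is odd and $2g=d^m$, where $d=\dim W_1$. Let $\psi$ be the character of $B$ on $W_1$. If $x\in A$ has order $t$ modulo $B$, then $\tr(x)=\psi(x^t)^{m/t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Skolem--Noether theorem, each $x\in A$ is of the form $x'\otimes x''$. The invariant forms are unique up to scalars, so we may take $x',x''$ to be isometries. They are then unique up to a common sign. The resulting extension of $A$ by $\{\pm1\}$ splits uniquely.

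(ii) The number $m=[A:B]$ is odd. Since $A$ is abelian, $B$ has the same character on all the $W_i$. By (i), the trace of $x$ is a product over its $m/t$ orbits on the factors. On each orbit, after identifying the factors, $x$ acts by
$$w_1\otimes\dots\otimes w_t\mapsto x^tw_t\otimes w_1\otimes\dots\otimes w_{t-1}.$$
This operator has trace $\psi(x^t)$.
\end{proof}

\begin{lem}\label{span}
Let $\phi$ be a nonzero homomorphism from the root lattice of an irreducible root system to an abelian group. Then the roots outside $\ker\phi$ span the ambient space. In particular, for any two nonzero vectors there is a root orthogonal to neither.
\end{lem}

\begin{proof}
Reflections in roots of $\ker\phi$ permute the roots outside $\ker\phi$, and the other reflections clearly preserve their span. So this span is nonzero and stable under the Weyl group. For the last assertion, let $\phi$ be the scalar product with one of the vectors.
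\end{proof}

For a $k$-element set $I\subset\{1,\dots,2k\}$ put $\mu_I=\frac12\bigl(\sum_{i\in I}e_i-\sum_{i\notin I}e_i\bigr)$.

\begin{lem}\label{list}
Suppose that $H$ is almost simple and $H\ne\Sp(V)$. Then $H$ has center $\{\pm1\}$ and contains $A$, zero is not a weight of $V$, and one of the following holds.
\begin{enumerate}
\item[(A)] $H=\SL_{2k}/\mu_k$ with odd $k\ge3$, and all $\mu_I$ are weights.
\item[(C)] $H=\Sp_{2k}$, and all $\pm e_i$ are weights. So are $\pm3e_1$ if $k=1$, all $\pm2e_i\pm e_j$ if $k=2$, and all $\pm e_i\pm e_j\pm e_l$ if $k\ge3$ (with distinct indices).
\item[(D)] $H$ has type $\mathrm B_k$ with $k\equiv1,2\pmod4$, or type $\mathrm D_k$ with $k\equiv2\pmod4$. Here $k\ge5$, and all weights of a spin or half-spin representation occur.
\item[(E)] $H$ is simply connected of type $\mathrm E_7$, and the $56$ minuscule weights occur.
\end{enumerate}
Moreover, each root vector $E_\alpha$ has rank at least $3$ on $V$.
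\end{lem}

\begin{proof}
A self-dual irreducible representation is symplectic exactly when its highest weight takes an odd value on the sum of the positive coroots \cite[Ch.~VIII, \S7.5 and Table 1]{Bourbaki}. This gives $-1\in H$, the list of types, and the class of the highest weight modulo roots. Every dominant weight below the highest one occurs, which gives the listed weights. The normalizer of $H$ in $\Sp(V)$, taken modulo $H$, embeds in the group of diagram automorphisms. That group has order $\le2$, so $A\subset H$. Finally, for each root $\alpha$ the listed weights include at least three pairs $\mu,\mu+\alpha$.
\end{proof}

We will use Howe's classification \cite[Theorem 4.6.3]{Howe}. In the setting of Lemma \ref{list} it says that if all weights have multiplicity one, then $V$ is minuscule, or $H=\SL_2$, or $H=\Sp_6$ and $\dim V=14$. We also use two standard descriptions of the $56$-dimensional representation of $\mathrm E_7$ (cf.\ \cite{Manivel}).
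\begin{itemize}
\item Its weights are $\frac12(\pm\alpha_i\pm\alpha_j\pm\alpha_l)$, where $\alpha_1,\dots,\alpha_7$ are orthogonal roots and $\{i,j,l\}$ runs over the lines of the Fano plane.
\item Its restriction to $\mathrm A_2\times\mathrm A_5$ is $(3\otimes6)\oplus(3\otimes6)^*\oplus(1\otimes\wedge^36)$.
\end{itemize}

\begin{lem}\label{toral}
In the setting of Lemma \ref{list}, let $A$ be of the first or second kind. Then $A$ lies in a maximal torus of $H$.
\end{lem}

\begin{proof}
In cases (C) and (D), isogenies of $2$-power degree reduce us to a symplectic or special orthogonal group. There the eigenspaces of nonzero characters $\chi$ and $-\chi$ are isotropic and dual to each other, and the assertion follows.

In case (E), centralizers of semisimple elements are connected \cite{Steinberg}. So the assertion holds if $A$ has two generators. Otherwise $A$ is of the first kind, and $c\le57$ forces $A=(\Z/3\Z)^3$. An element $x\ne1$ then has exactly $18$ eigenvalues $\ne1$. Put $x$ in a maximal torus and let $S=\{i:\alpha_i(x)\ne1\}$, a nonempty set. If $\#S=1$, then $24$ weights are nontrivial on $x$. If $\#S\ge2$, then at least five lines meet $S$, and each gives at least four such weights. Both cases are impossible.

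In case (A), commutators in $\SL_{2k}$ define an alternating pairing on $A$. Let $A_0$ be its radical and write $[A:A_0]=t^2$. If $t=1$ we are done, so let $t\ge3$. Choose a maximal isotropic subgroup $A_1$. The standard representation of the preimage of $A$ is a sum of $2r=2k/t$ representations induced from characters of the preimage of $A_1$. So it has a basis, divided into $2r$ blocks of size $t$, such that $A_1$ is diagonal, $A_0$ is scalar on each block, and $A/A_1$ permutes the lines of each block simply transitively. We take weights for the diagonal torus.

Suppose $A$ is of the second kind. We may assume $u\in A_1$, and then $v\notin A_1$. The indices $i$, $j=v(i)$, $l=v(j)$ are distinct, and the root $e_i-e_j$ is nontrivial on $u$. Choose $I$ containing $i$ but neither $j$ nor $l$, and obtain $I'$ by replacing $i$ with $j$. Then $v$ moves both $\mu_I$ and $\mu_{I'}$. Since $v$ is trivial on $(u-1)V$, both weights are trivial on $u$. Their difference is $e_i-e_j$, a contradiction.

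Suppose $A$ is of the first kind. Let $M$ be the sum of the weight spaces of those $\mu_I$ for which $I$ has $(t+1)/2$ elements in each of the first $r$ blocks and $(t-1)/2$ in each of the others. Then $A_0$ is scalar on $M$, so at most $t^2$ characters of $A$ occur in $M$. All orbits of $A$ on these weights have length $\ge3$, so $\dim M^A\le\frac13\dim M$. Hence
$$e\binom{t}{(t-1)/2}^{2r}=\dim M\le\tfrac32t^2,$$
where $e$ is the multiplicity of $\mu_I$. This forces $t=3$ and $r=e=1$. The minuscule weight has the largest multiplicity, so $\dim V=20$ by Howe's classification. Now $c$ is an odd multiple of $9$ and $c\le21$, so $c=9$. But the $18$ weights moved by $A$ give at least $12$ nonzero characters, a contradiction.
\end{proof}

\section{Symplectic and $2$-adic representations}
When $A$ lies in a maximal torus $T$ of $H$, we write $\phi:\hat T\to\hat A$ for the restriction of characters. It is surjective. Since $A$ is not central, $\phi$ does not kill all roots.

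\begin{thm}\label{one}
If $A$ is of the first kind and $z\ge4$, then $H=\Sp(V)$.
\end{thm}

\begin{proof}
{\bf Step 1}. {\sl $A$ is transitive on the factors of $H$.} Otherwise write $V=V'\otimes V''$ as in Lemma \ref{tensor}(i), with both dimensions $\ge2$. If a character $\chi$ occurs twice in $V'$, then every character in $V''$ is $-\chi$. By symmetry every character in $V'$ is $\chi$, so $A=1$. Thus $V'$ and $V''$ are multiplicity free. Being self-dual, they have $z$ characters in common. Choose two of these with $\chi_1\ne\pm\chi_2$. Then $\chi_1+\chi_2\ne0$ occurs twice in $V$, a contradiction.

{\bf Step 2}. {\sl $H$ is almost simple.} Otherwise take $x\notin B$ in Lemma \ref{tensor}(ii). If $x^t=1$, then $z-1=d^{m/t}$ is even. If $x^t\ne1$, then
$$(z-1)^t=\psi(x^t)^m=\tr(x^t)=z-1.$$
Both are impossible, since $z-1$ is odd and at least $3$.

{\bf Step 3}. Suppose $H\ne\Sp(V)$ and apply Lemma \ref{toral}. We claim that $\phi$ kills some root $\alpha$. If a weight $\mu$ has multiplicity $\ge2$, choose $\alpha$ with $(\mu,\alpha)>0$. Then $\mu-\alpha$ also has multiplicity $\ge2$, so $\phi$ kills both weights, and hence $\alpha$. If there is no such $\mu$, then $\phi$ kills two weights $\mu\ne\pm\nu$. By Lemma \ref{span}, after changing signs there is a root $\alpha$ with $(\mu,\alpha)>0$ and $(\nu,\alpha)>0$. The distinct weights $\mu-\alpha$ and $\nu-\alpha$ both restrict to $-\phi(\alpha)$. So $\phi(\alpha)=0$ again.

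By Lemma \ref{span} there is a root $\beta$ with $\phi(\beta)\ne0$ and $(\alpha,\beta)<0$. Let $P$ be the $A$-equivariant projector onto $V^A$. The nilpotent operator $E_\alpha$ commutes with $A$, so $E_\alpha=PE_\alpha P$. The operator $E_\beta$ shifts characters by $\phi(\beta)$, so $PE_\beta$ and $E_\beta P$ have rank $\le1$. Hence the root vector $[E_\alpha,E_\beta]$ has rank $\le2$, contrary to Lemma \ref{list}.
\end{proof}

\begin{thm}\label{two}
If $A$ is of the second kind, then $H=\Sp(V)$.
\end{thm}

\begin{proof}
Write characters of $\langle u\rangle\times\langle v\rangle$ as pairs, and call a pair {\sl mixed} if both entries are nonzero. No mixed character occurs in $V$. A nontrivial tensor decomposition has a symplectic and an orthogonal factor, so it requires $2g\ge6$. We may therefore assume $V^A\ne0$ in Steps 1 and 2.

{\bf Step 1}. {\sl $A$ is transitive on the factors of $H$.} Otherwise write $V=V'\otimes V''$ as before. The two factors share a character $\chi_0$. It is not mixed, because $2\chi_0$ occurs in $V$. If $\chi$ is mixed, then so is one of $\chi\pm\chi_0$. Hence no mixed character occurs in $V'$ or $V''$.

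We may assume that $u$ is nontrivial on $V'$. Then $v$ is trivial on $V''$, hence nontrivial on $V'$, and so $u$ is also trivial on $V''$. Thus $\dim V''$ divides $2g$, $\tr(u)$ and $\tr(v)$. This contradicts $\gcd(a,b,2g)=1$.

{\bf Step 2}. {\sl $H$ is almost simple.} Otherwise $m\ge3$ in Lemma \ref{tensor}(ii), and we may assume $u\notin B$. Then $|\tr(u)|\le d^{m/3}$, so
$$b\le 2g+2-a\le d^{m/3}+2\le d^{m-1}.$$
If $v\notin B$, then $b\ge d^m-d^{m/3}>d^{m-1}$. If $v\in B$, then $\psi(v)$ is a totally real algebraic integer with rational $m$th power, hence an integer. So $b\ge d^m-(d-1)^m>d^{m-1}$. Either way we have a contradiction.

{\bf Step 3}. Suppose $H\ne\Sp(V)$ and apply Lemma \ref{toral}. Consider case (C). No $\phi(e_i)$ is mixed, so there are $i\ne j$ with $e_i(u)\ne1$ and $e_j(v)\ne1$. If $k=2$, the weight $2e_i+e_j$ has mixed image. If $k\ge3$, so does one of the weights $e_i+e_j\pm e_l$. Thus we are in case (A), (D) or (E). In particular $g>2$ and $V^A\ne0$.

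{\bf Step 4}. By Lemma \ref{span} there are roots $\alpha',\alpha''$ with $\alpha'(u)\ne1$, $\alpha''(v)\ne1$ and $(\alpha',\alpha'')<0$. One of $\alpha'$, $\alpha''$, $\alpha'+\alpha''$ is a root $\alpha$ with $\phi(\alpha)$ mixed. Among three consecutive weights of an $\alpha$-string, two would be trivial on the same generator $u$ or $v$, which is impossible. So $|\langle\mu,\alpha^\vee\rangle|\le1$ for all weights $\mu$, and the same holds for all conjugates of $\alpha$. Hence $V$ is minuscule. (In type $\mathrm B_k$, use that the weights have half-integral coordinates.)

The spin weights and the roots of $\mathrm B_k$ are the projections of the half-spin weights and the roots of $\mathrm D_{k+1}$. We pull $\phi$ back along this projection. It thus remains to treat the minuscule weights of $\mathrm A_{2k-1}$, of $\mathrm D_k$ with any $k\ge6$, and of $\mathrm E_7$. Let the roots have square length $2$.

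{\bf Step 5}. Take a weight $\nu$ with $\phi(\nu)=0$. It is orthogonal to $\alpha$, since $\nu\pm\alpha$ cannot be weights. By Lemma \ref{span} there is a root $\beta$ with $(\beta,\alpha)=1$ and $(\beta,\nu)\ne0$. Then $\gamma=\alpha-\beta$ is a root. After interchanging $\beta$ and $\gamma$ if necessary, $\nu$ lies in the set $\Pi$ of weights $\mu$ with
$$(\mu,\beta)=-1,\qquad(\mu,\gamma)=1.$$
For $\mu\in\Pi$, both $\mu+\beta$ and $\mu-\gamma$ are weights. Taking $\mu=\nu$, we see that $\phi(\beta)$ and $\phi(\gamma)$ are not mixed, although their sum is. So we may assume $\phi(\beta)=(s,0)$ and $\phi(\gamma)=(0,t)$ with $s,t\ne0$. For $\mu\in\Pi$, none of $\phi(\mu)$, $\phi(\mu)+(s,0)$, $\phi(\mu)-(0,t)$ is mixed, and this forces $\phi(\mu)=0$. Therefore
$$\omega=\nu_1+\nu_2+\nu_3+\beta-\gamma$$
has mixed image for all $\nu_1,\nu_2,\nu_3\in\Pi$. We get a contradiction by choosing the $\nu_i$ so that $\omega$ or $-\omega$ is a weight.

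In type $\mathrm E_7$, restrict to $\mathrm A_2\times\mathrm A_5$, with $\mathrm A_2$ spanned by $\beta,\gamma$. Then $\Pi$ corresponds to the six weights of the standard representation of $\mathrm A_5$. Three distinct $\nu_i$ give a weight $\omega$ of $1\otimes\wedge^36$.

In the other types we may assume $\beta=e_1-e_2$ and $\gamma=e_2-e_3$. Writing signs for $\pm\frac12$, we have $\nu_i=(-,+,-,r_i)$ and $\omega=(-,-,-,r_1+r_2+r_3)$. In type $\mathrm A_{2k-1}$ take
$$r_1=(+,+,-,r),\quad r_2=(+,-,+,r),\quad r_3=(-,+,+,-r),$$
where $r$ has sum zero. Then $\omega$ is a weight. In type $\mathrm D_k$, obtain $r_2$ and $r_3$ from $r_1$ by changing signs on two sets of even size that together cover all its coordinates. Then $\omega$ has entries $\pm\frac12$, and $\omega\equiv3\nu\equiv-\nu$ modulo roots. So $-\omega$ is a weight.
\end{proof}

The next theorem also uses the rational structure over $\Q_2$.

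\begin{thm}\label{three}
Suppose that $V$, its form, the group $H$ and every element of $A$ are defined over $\Q_2$. Let $A$ be cyclic of the first kind with $z\le2$. If $H\ne\Sp(V)$, then $2g=d^m$ with odd $m\ge3$, or $(g,c)$ is one of $(2,3)$, $(7,15)$, $(10,21)$.
\end{thm}

\begin{proof}
Choose $\Fr\in\Gal(\bar\Q_2/\Q_2)$ that squares all roots of unity of odd order.

{\bf Step 1}. {\sl $A$ and $\Fr$ together are transitive on the factors of $H$.} Otherwise we get a decomposition $V=V'\otimes V''$ stable under both, with $V'$ symplectic and $V''$ orthogonal. Let $\psi',\psi''$ be the characters of $A$ on them. By the uniqueness in Lemma \ref{tensor}(i), their values are fixed by $\Fr$, and so lie in $\Z_2$. For $x\ne1$ we have $\psi'(x)\psi''(x)=\pm1$, so $\psi'(x)$ is odd, while $\psi'(1)$ is even. Each $\chi\ne0$ therefore occurs in $V'$ with multiplicity
$$\frac1c\sum_{x\in A}\psi'(x)\chi(x)^{-1}\equiv\sum_{x\ne1}\chi(x)^{-1}=-1\pmod 2.$$
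So $\dim V'\ge c-1\ge2g-2$. Since $\dim V''\ge3$ and $g\ge2$, this is impossible.

It follows that all $W_i$ have the same dimension $d$ and forms of the same symmetry. So $2g=d^m$ with $m$ odd, and we may assume $m=1$.

{\bf Step 2}. Choose a maximal torus $T\supset A$ defined over $\Q_2$. Then $\Fr$ acts on $\hat T$ by an automorphism $w$ of the root system, and
$$\phi\circ w=2\phi.$$
In particular, the order of $2$ modulo $c$ divides the order of $w$. A multiple weight and its negative would give $z\ge4$, so Howe's classification applies.

If $H=\SL_2$, then $w=\pm1$, so $c=3$ and $g=2$. If $H=\Sp_6$, then $g=7$, and $c\ne13$ because the Weyl group has no element of order $12$. In case (A) with $k=3$ we have $g=10$, and $c\ne19$ because $\{\pm1\}\times\mathbf S_6$ has no element of order $18$. In case (D) we have $2g=2^j$ with $j\ge5$ not divisible by $4$, and this has the form $d^m$ with odd $m\ge3$.

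In case (E), the Weyl group $\{\pm1\}\times\Sp_6(\F_2)$ has no element of order $20$, so $c\ne55$. Let $c=57$. Then $2$ is an eigenvalue of $w$ modulo $19$, so $\Phi(x)=x^6-x^3+1$ divides the characteristic polynomial of $w$. Now $\phi$ maps the weights bijectively onto $\hat A\setminus\{0\}$. A weight $\mu$ whose image has order $3$ therefore satisfies $w\mu=-\mu$. Thus $\Phi(w)$ is three times the orthogonal projection onto the line of $\mu$. We have $(\mu,\mu)=\frac32$, and $(\nu,\mu)=\frac12$ for some weight $\nu$. Hence $\mu=\Phi(w)\nu$ and $\phi(\mu)=57\phi(\nu)=0$, a contradiction.

{\bf Step 3}. It remains to exclude case (A) with $k\ge5$, where the weights are exactly the $\mu_I$. Write $w=\eta\pi$ with $\eta=\pm1$ and $\pi\in\mathbf S_{2k}$, acting on $\Z^{2k}$. Let $Q\subset\Z^{2k}$ be the root lattice, and put
$$L=(Q\cap\ker\phi)+(w-2)\Z^{2k},\qquad h=2-\eta.$$
The operator $w-2$ multiplies coordinate sums by $-h$, so $L\cap Q=Q\cap\ker\phi$. The map $\phi$ is injective on weights, except that for $z=2$ it kills one pair $\pm\mu_0$. Every vector of $Q$ with entries $0,\pm1$ is a difference of two weights. Hence:
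\begin{itemize}
\item[$(*)$] if $\rho\in L\cap Q$ is nonzero with entries $0,\pm1$, then $z=2$ and $\rho=\pm2\mu_0$; in particular, $\rho$ has no zero entry.
\end{itemize}

Call a set $J$ of $k+h$ indices {\sl admissible} if it contains no orbit of $\pi$ (when $\eta=1$), or at most two fixed points of $\pi$ (when $\eta=-1$). We claim that there are at most $2k+1$ admissible sets.

By $(*)$, the indicator vectors $1_J$ are distinct modulo $L$. Each is congruent to a vector with sum $k$. Such vectors form at most $c$ classes, and at least $c-1$ of these contain some $1_I$ with $\#I=k$. So for all $J$, with at most one exception, there is an $I$ with $\rho=1_J-1_I\in L$.

For such an admissible $J$ there is an index $i$ with
$$\pi(i)\ne i,\qquad\rho_i=1,\qquad\rho_{\pi(i)}\ne\eta.$$
For $\eta=1$, this is because the nonempty set $\{i:\rho_i=1\}\subset J$ is not $\pi$-stable. For $\eta=-1$, it is because $\rho$ has positive sum over the indices moved by $\pi$. Now $\rho+(w-2)e_i$ lies in $L\cap Q$, has entries $0,\pm1$, and has $i$th entry $-1$. By $(*)$ it is determined by $i$, and hence so is $\rho$. Moreover $\rho$ has exactly one zero entry, so it determines $J$. This proves the claim.

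{\bf Step 4}. We show that there are more than $2k+1$ admissible sets, by counting their complements.

Let $\eta=-1$. If $\pi$ fixes $i$ and $j$, then $3\phi(e_i-e_j)=0$. No root is killed by $\phi$, and $\hat A$ is cyclic, so $\pi$ has at most three fixed points. Choose three indices that include them. A set of $k-3$ indices containing exactly one of the three has admissible complement. There are $3\binom{2k-3}{k-4}\ge6k-9>2k+1$ such sets.

Let $\eta=1$, and let $\pi$ have $N$ orbits. The difference of the indicator vectors of two orbits of equal length is fixed by $w$, hence killed by $\phi$. By $(*)$, either $N\le2$ or all lengths are distinct. So either $N\le k-2$, or $k=5$ and the lengths are $1,2,3,4$. We count sets of $k-1$ indices that meet every orbit. In the second case there are $24$. In the first, choose two indices in a longest orbit and one in each other orbit. The number of sets containing exactly one of the former and all of the latter is
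$$2\binom{2k-N-1}{k-N-1}\ge2(2k-N-1)\ge2k+2.$$
This contradicts Step 3.
\end{proof}

\section{Applications to abelian varieties}
The first lemma is standard; compare \cite[Section 7]{Z02}.

\begin{lem}\label{rank}
Let $X$ be a polarized abelian variety over $K$ with $\End(X)=\Z$. Then $\g_{\ell,X}=\Q_\ell\I\oplus\h_\ell$, where $\h_\ell\subset\spp(V_\ell(X))$ is semisimple and absolutely irreducible. If $\h_2=\spp(V_2(X))$, then $X$ has big monodromy.
\end{lem}

\begin{proof}
By the theorems of Faltings \cite{Faltings} and Zarhin (see \cite[Ch.~XII, Theorem 2.5]{MB}), the $\g_{\ell,X}$-module $V_\ell(X)$ is semisimple with commutant $\Q_\ell$. The cyclotomic character has infinite image. This gives the first assertion.

The rank of $\g_{\ell,X}$ is independent of $\ell$ \cite{Z79,Serre}. Indeed, it is the dimension of the Zariski closure of the set of characteristic polynomials of $G_{\ell,X}$. By Chebotarev's theorem it suffices to use Frobenius elements, and their polynomials are rational and independent of $\ell$. Finally, an absolutely irreducible semisimple subalgebra of maximal rank in $\spp$ equals $\spp$ \cite[Key Lemma, p.~522]{Z92}.
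\end{proof}

\begin{lem}\label{lift}
Let $X=J(C_f)$. Every subgroup $A\subset\Gal(f)$ of odd order lifts isomorphically to $G_{2,X}\cap\Sp(V_2(X))$. As an $A$-module, $V_2(X)$ is the permutation module on the roots with $n-2g$ trivial summands removed.
\end{lem}

\begin{proof}
The module $X[2]$ consists of the even subsets of the roots, taken modulo complementation if $n$ is even. So $G_{2,X}$ is an extension of $\Gal(f)$ by a pro-$2$-group, and $A$ lifts by the Schur--Zassenhaus theorem. The lift is symplectic because $\Z_2^*$ has no odd torsion. Its character is the Brauer character of $X[2]$, which gives the last assertion.
\end{proof}

\section{Proof of main results}\label{proofs}
Let $X=J(C_f)$ with $\End(X)=\Z$, and put $V=V_2(X)\otimes\bar\Q_2$. Let $H$ be the connected group with Lie algebra $\h_2$. It is defined over $\Q_2$ and normalized by $G_{2,X}$. By Lemma \ref{rank} it suffices to prove that $H=\Sp(V)$. We lift subgroups of odd order by Lemma \ref{lift}.

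\begin{proof}[Proof of Theorem \ref{main}]
In case (i), the abelian subgroup acts regularly on its nontrivial orbit. So its lift is of the first kind with $z=2g+1-c\ge4$, and Theorem \ref{one} applies.

In case (ii), the two permutations generate a direct product, which lifts to $A=\langle u\rangle\times\langle v\rangle$. By Lemma \ref{lift} we have $(u-1)(v-1)=0$, $\tr(u)=2g-a$ and $\tr(v)=2g-b$. Also $a+b\le n\le2g+2$. So Theorem \ref{two} applies unless $V^A=0$ and $g\ge3$. In that case $A$ has exactly two orbits on the roots, and the permutations are cycles of odd lengths with sum $2g+2$. The shorter has length $\le2g-3$, and we use case (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Apply Theorem \ref{three} to a lift of the group generated by the cycle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
Big monodromy implies $\End(X)=\Z$, because endomorphisms commute with $\g_{2,X}$. The converse follows from Theorems \ref{main}(i) and \ref{long}. Indeed, for $d\ge2$ and odd $m\ge3$ the number $d^m+1$ is composite, and $d^m-1$ is prime only if $d=2$.
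\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
In case (i), $\Gal(f)$ contains a cycle of prime length $2g+1$.

In case (ii), each $G_i$ contains an element $\sigma_i$ of prime power order with no fixed point on the $i$th set, by a theorem of Fein, Kantor and Schacher \cite{FKS}. The prime divides the size of that set, so it is odd. Apply Theorem \ref{main}(ii) to $\sigma_1$ and $\sigma_2\cdots\sigma_r$. Here $a$ is odd and $a+b-2g$ is $1$ or $2$, so $\gcd(a,b,2g)=1$.

In case (iii), let $\Sigma_n$ consist of the permutations having a power that is a cycle of odd prime length $\le2g-3$. Glasby, Praeger and Unger \cite[Theorem 1]{GPU} prove that for large $n$, a proportion at least $1-5/\log\log n$ of $\mathbf S_n$ has a power that is a cycle of prime length between $\log n$ and $(\log n)^{\log\log n}$. Hence $\#\Sigma_n/n!\to1$.
\end{proof}

\begin{rem}\label{example}
The exception in Corollary \ref{prime} cannot be removed, and $2g-3$ in Theorem \ref{main}(i) cannot be replaced by $2g-1$. Let $K=\Q(t)$ and
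\begin{align*}
h={}&\bigl(t-\tfrac{27}{16}\bigr)x^9-\tfrac{567}{64}x^8-\tfrac{189}{4}tx^7-\bigl(84t^2+\tfrac{189}{4}t\bigr)x^6\\
&-189t^2x^5-\tfrac{189}{2}t^2x^4+84t^3x^3+108t^3x^2-28t^4.
\end{align*}
Bouchet, Hanselman, Pieper and Schiavone \cite{BHPS} proved that $y^2=txh(x)$ is a Shimura family of Mumford type. So its jacobian over $K$ has $\End=\Z$ and does not have big monodromy.

At $t=1$ one computes that
$$-64h=(x+2)^7(44x^2-49x+14),\qquad (x+2)^4\mid\partial_th,\qquad(\partial_t^2h)(-2)=-3456.$$
Thus over $\C((t-1))$ two roots are rational, and for the other seven $x+2$ has valuation $2/7$. Hence $\Gal(h)$ contains a cycle of length $7=2g-1$.

At $t=\infty$ all roots have valuation $-1/3$, so every factor of $h$ has degree divisible by $3$. Together with the $7$-cycle, this shows that $h$ is irreducible. The same curve is therefore given by the irreducible polynomial $tx^9h(1/x)$ of degree $9$.
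\end{rem}

\begin{rem}
We do not know whether jacobians realize the larger Mersenne primes as exceptions. Theorem \ref{three} cannot exclude them. Indeed, let $E/\Q_2$ be unramified of odd degree $m\ge3$, and let $\SL_2(E)$ act on the tensor product of the $m$ conjugates of $E^2$. An element of order $2^m\pm1$ has eigenvalues $\zeta^j$ with $j$ odd and $|j|<2^m$, so it generates a group of the first kind.
\end{rem}

\section{Tate and Hodge classes}
\begin{thm}
Suppose that $X=J(C_f)$ satisfies the hypotheses of Theorem \ref{main}, or those of Theorem \ref{long} outside its exceptions.
\begin{enumerate}
\item[(i)] For each $\ell\ne\mathrm{char}(K)$, the $\ell$-adic Tate classes on every power of $X$, over every finite extension of $K$, are linear combinations of products of divisor classes. So the Tate conjecture holds for these powers.
\item[(ii)] If $K\subset\C$, the same is true of Hodge classes. So the Hodge conjecture holds for all powers of $X$. The Mumford--Tate conjecture also holds for $X$.
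\end{enumerate}
\end{thm}

\begin{proof}
We argue as in \cite[Sections 8 and 9]{Z02}. Since $X$ has big monodromy, Tate classes are invariants of the symplectic Lie algebra. By classical invariant theory, the invariants in the cohomology of $X^r$ are generated in degree $2$. In that degree they are spanned by pull-backs of the polarization along homomorphisms $X^r\to X$. This proves (i).

If $K\subset\C$, the Lie algebra of the Mumford--Tate group, tensored with $\Q_\ell$, contains $\g_{\ell,X}$ \cite{Deligne}. It also lies in $\Q_\ell\I\oplus\spp(V_\ell(X))$. So all three coincide, and the same invariant theory applies to Hodge classes.
\end{proof}

\end{document}
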